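\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Exact level-spacing distribution in mixed quantum systems\\ with time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf
Most classical systems are neither integrable nor fully chaotic. In their quantum spectra, tunneling couples the regular levels to the chaotic ones and makes them repel. Existing formulas for the resulting level-spacing distribution treat this coupling one pair of levels at a time, or replace it by an effective change in the size of the regular region. Here we solve the underlying random-matrix model exactly, for time-reversal invariant systems, at all spacings and for tunneling of any strength. The distribution follows from a convergent series of explicit integrals of Pfaffians, whose partial sums bound the gap probability from both sides. We also find the exact slope of the distribution at the origin, and the function that describes chaos-assisted repulsion between regular levels. This function is elementary, has no free parameter, and differs from the one proposed earlier.}

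\medskip

We measure energy in units of the mean level spacing. If $E(s)$ is the probability that an interval of length $s$ contains no level, the spacing distribution is $P(s)=E''(s)$. Generic integrable systems have Poisson spectra, and chaotic systems with time-reversal symmetry follow the Gaussian orthogonal ensemble (GOE). For a mixed system with regular fraction $\rho$, Berry and Robnik \cite{BR} superposed two independent sequences:
\begin{equation}\label{BR}
E_{BR}(s)=e^{-\rho s}\,E_{GOE}\big((1-\rho)s\big).
\end{equation}
This gives $P(0)>0$ and so misses the observed level repulsion.

Podolskiy and Narimanov \cite{PN} traced the repulsion to tunneling. Using perturbation theory, they multiplied the regular--chaotic and regular--regular terms of the Berry--Robnik distribution by $F_{PN}(s/\nu)$ and $F_{PN}(s/\nu^2)$, where $\nu$ is a tunneling parameter and
\begin{equation}\label{FPN}
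F_{PN}(x)=1-\frac{1-\sqrt{\pi/2}\,x}{e^x-x}.
\end{equation}
Two-level models were developed further in Refs.~\cite{Vidmar,Batistic}. B\"acker \emph{et al.} \cite{Backer} included the spread of tunneling rates and explained fractional power laws. Rudolf \emph{et al.} \cite{Rudolf} added flooding, by reassigning strongly coupled regular levels to the chaotic sequence. These last two theories treat the remaining couplings with $2\times2$ matrices and omit regular--regular spacings. A different ensemble for the integrable-to-chaotic transition has recently been tested numerically \cite{Craps}. To our knowledge, no exact spacing distribution has been published for regular levels coupled to a GOE sea.

We use the standard block model \cite{BTU,Backer},
\begin{equation}\label{H}
H=\begin{pmatrix}\diag(\varepsilon_j)&V\\ V^T&\lambda K\end{pmatrix},\qquad
V_{jk}=\delta_{jk}\sqrt{\lambda\Gamma_j/2},\qquad \lambda=\frac{N}{\pi(1-\rho)} .
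\end{equation}
The regular levels $\varepsilon_j$ form a Poisson process of density $\rho<1$. Their tunneling widths $\Gamma_j$ are drawn independently from any distribution on an interval $[\Gamma_-,\Gamma_+]\subset(0,\infty)$. The chaotic block $K$ is a real symmetric $N\times N$ matrix, with $N$ odd and density proportional to $\det(1+K^2)^{-(N+1)/2}$. This is the Lorentzian ensemble, which has the same local statistics and eigenvectors as the GOE \cite{Brouwer}. In the eigenbasis of $K$ the couplings become, for large $N$, independent Gaussian variables of variance $\Gamma_j/[2\pi(1-\rho)]$. Thus $\Gamma_j$ is the golden-rule width. We keep the regular levels with $|\varepsilon_j|\le L$, let $N\to\infty$, and then let $L\to\infty$. A bar denotes the average over $K$, and $\langle\cdot\rangle$ denotes the full average.

Let $n$ be the number of levels of $H$ in $(-s/2,s/2)$. Each regular level affects $n$ only through the increase $\phi_j\in(0,2\pi)$ of its resonance phase across the interval:
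\begin{equation}\label{phi}
\cot\frac{\phi_j}{2}=\frac{4\varepsilon_j^2+\Gamma_j^2-s^2}{2s\Gamma_j}.
\end{equation}
Phase shifts are known to govern the response of random spectra to finite-rank perturbations \cite{AM,MSS}, and determinantal formulas for that response exist in the unitary class \cite{SS}. Here we collect the phases in the functions
\begin{equation}\label{G}
G(u)=e^{i\pi(1-\rho)su}\prod_j\Big(\cos\frac{\phi_j}{2}+iu\sin\frac{\phi_j}{2}\Big),\qquad
y(u)=\sqrt{(u^2-1)G(u)} .
\end{equation}
Let $\gamma$ be the broken line from $-1$ through $-is/\Gamma_-$ to $1$. All zeros of $G$ lie on the imaginary axis above $\gamma$. We take $y$ analytic in the part of the lower half-plane below $\gamma$, and use its boundary values on $\gamma$ and on the ray $u<-1$. Define
\begin{equation}\label{kernel}
q(u,v)=\frac{\partial}{\partial u}\,\frac{y(u)}{(u-v)\,y(v)},\qquad
\cK(u,v)=\frac{q(u,v)-q(v,u)}{4\pi i},\qquad
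h(v)=\frac1{2\pi i}\int_{-1}^{-\infty}q(v,u)\,du .
\end{equation}
The kernel $\cK$ has no pole at $u=v$. With the points $v_1,v_2,\dots$ ordered along $\gamma$, put $T_0=1$ and
\begin{equation}\label{T}
T_{2r}=\int_{v_1<\dots<v_{2r}}\!\!\Pf\big[\cK(v_i,v_j)\big]\,dv,\qquad
T_{2r+1}=\int_{v_1<\dots<v_{2r+1}}\!\!\Pf\begin{pmatrix}\cK(v_i,v_j)&h(v_i)\\-h(v_j)&0\end{pmatrix}dv .
\end{equation}

Our main result is that, for every complex $z$,
\begin{equation}\label{gen}
\frac{1+z}{2}\;\overline{z^{\,n}}=\sum_{r=0}^\infty(z^2-1)^r\big[T_{2r}+(z-1)\,T_{2r+1}\big].
\end{equation}
This holds for any fixed regular spectrum with $\sum_j\phi_j<\infty$, so it also covers the non-Poissonian islands of Refs.~\cite{Backer,Rudolf}. For Poisson levels it can be averaged term by term, and $z=0$ gives
\begin{equation}\label{main}
\boxed{\;P(s)=E''(s),\qquad E(s)=2\sum_{r=0}^\infty(-1)^r\,\langle T_{2r}-T_{2r+1}\rangle .\;}
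\end{equation}
The remaining average is explicit. By Eq.~(\ref{kernel}), each Pfaffian is built linearly from products $\prod_kG(u_k)^{p_k}$ and their derivatives, with $p_k=\pm\frac12$ and $\sum_kp_k=0$. For such products
\begin{equation}\label{avg}
\Big\langle\prod_kG(u_k)^{p_k}\Big\rangle=\exp\Big\{i\pi(1-\rho)s\sum_kp_ku_k
+\rho\int_{-\infty}^{\infty}\!d\varepsilon\,\Big\langle\prod_k\big(4\varepsilon^2+\Gamma^2-s^2+2is\Gamma u_k\big)^{p_k}-1\Big\rangle_{\Gamma}\Big\},
\end{equation}
with principal powers. The series (\ref{main}) begins $1-s+2\langle T_3\rangle$ and converges absolutely for all $s$. Its successive partial sums lie alternately above and below $E(s)$, so every truncation has a known error bound. No assumption is made that the widths are small.

When they are small, the solution approaches the Berry--Robnik form at a controlled rate:
\begin{equation}\label{BRbound}
|E(s)-E_{BR}(s)|\le\frac{\rho}{\pi}\,\Big\langle\Gamma\big[\,2+\ln(1+4s^2/\Gamma^2)\big]\Big\rangle .
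\end{equation}
The smallest spacings, however, always repel linearly. For any strength of tunneling,
\begin{equation}\label{slope}
E(s)=1-s+\frac{\alpha}{6}s^3+O(s^4),\qquad
\alpha=\frac{\big\langle(\det Q)^{3/2}\big\rangle}{6\pi},\qquad
Q=\pi(1-\rho)\,\mathbf 1+\sum_j\frac{2\Gamma_j}{4\varepsilon_j^2+\Gamma_j^2}\,g_jg_j^T ,
\end{equation}
where the $g_j$ are independent standard Gaussian vectors in $\mathbb R^2$. Thus $P(s)\simeq\alpha s$, in the sense that $\int_0^sP\sim\alpha s^2/2$. At $\rho=0$ we recover the exact GOE slope $\pi^2/6$. In general
\begin{equation}\label{lower}
\alpha\ge\frac{\pi^2}{6}(1-\rho)^3+\pi\rho(1-\rho)^{3/2}\langle\Gamma^{-1/2}\rangle+\frac4\pi\,\rho^2\langle\Gamma^{-1/2}\rangle^2 .
\end{equation}
The three terms come from chaotic--chaotic, regular--chaotic and regular--regular pairs. The second is the weak-coupling slope of Ref.~\cite{Backer}. The third is due to chaos-assisted tunneling, and is the largest of the three when tunneling is weak.

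The chaos-assisted repulsion can be found in full. Put $\Gamma_j=\kappa\hat\Gamma_j$ and $s=\kappa x$, and let $\kappa\to0$. Then
\begin{equation}\label{CAT}
P(\kappa x)\to\rho^2\Big\langle F\Big(\frac{x}{\sqrt{\hat\Gamma_1\hat\Gamma_2}}\Big)\Big\rangle,\qquad
F(x)=\frac2\pi\Big(\arctan x+\frac{x}{1+x^2}\Big),
\end{equation}
where $\hat\Gamma_1$ and $\hat\Gamma_2$ are independent, and the convergence holds after integration over any bounded interval of $x$. This confirms the scale $s\sim\nu^2$ of Ref.~\cite{PN} but corrects the function. The exact $F$ is increasing and has an algebraic tail, $1-F\simeq4/(3\pi x^3)$. The function $F_{PN}$ overshoots $1$ and returns to it exponentially, so no choice of $\nu$ makes the two agree.

All these statements are proved below for the model (\ref{H}). Their use for a particular dynamical system rests on the usual assumptions of Poisson regular levels and a single GOE sea without partial barriers. We report no numerical tests.

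\section{Methods}

Below, $n_+(X)$ is the number of positive eigenvalues of $X$, $\Delta(t)=\prod_{i<j}(t_j-t_i)$, and $C$ denotes constants. We use two properties of the Lorentzian ensemble \cite{Brouwer}. First, $U=(1+iK)(1-iK)^{-1}$ belongs to the circular orthogonal ensemble, whose law is invariant under $U\to SUS$ for diagonal unitary $S$. Second, $K^{-1}$ and all principal submatrices of $K$ are again Lorentzian.

\medskip
{\bf Reduction to phases.}
Eliminating the regular states shows that $e$ is an eigenvalue of $H$ when $K-\diag b_j(e)$ is singular, where
\[
b_j(e)=\frac e\lambda-\frac{\Gamma_j}{2(e-\varepsilon_j)},\qquad j=1,\dots,N .
\]
We set $\Gamma_j=0$ for basis vectors with no regular state attached. Almost surely no $\varepsilon_j$ is an eigenvalue. An equivalent condition is that $U-\diag e^{i\theta_j(e)}$ is singular, where $\theta_j=2\arctan b_j$, continued through the pole, increases with $e$.

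At finite $N$, let $\phi_j$ be the increase of $\theta_j$ across the interval. For a coupled vector it tends to the value (\ref{phi}) as $N\to\infty$. For the others it is $2\pi(1-\rho)s/N+O(N^{-3})$. Hence all $\phi_j<2\pi$ for large $N$.

The invariance of $U$ lets us add a constant to each $\theta_j$, and we choose $\theta_j(s/2)=\pi$. The new $b_j$ then increases from $a_j=\cot(\phi_j/2)$ to $+\infty$. With $a=\diag a_j$, each positive eigenvalue of $K-a$ crosses zero exactly once, and no other does. Therefore, in law,
\begin{equation}\label{index}
n=n_+(K-a).
\end{equation}

It follows that $n$ is nondecreasing in each phase, and that changing one phase changes $n$ by at most one. A phase $0$ can be deleted, and a phase $2\pi$ adds exactly one level. With the other phases fixed, $n$ jumps at a single value of $\phi_j$, which is uniform on $(0,2\pi)$ by the invariance of $U$. Hence, for any two sets of phases,
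\begin{equation}\label{lip}
\overline n=\frac1{2\pi}\sum_j\phi_j,\qquad \overline{|n-n'|}\le\frac1{2\pi}\sum_j|\phi_j-\phi_j'| .
\end{equation}

\medskip
{\bf A dual integral.}
We now turn Eq.~(\ref{index}) into an integral over $N+1$ scalar variables. Dualities of this kind are familiar for hypergeometric functions of matrix argument \cite{Kaneko}. We need one that keeps track of the signature. Let $m=(N+1)/2$, and let $\propto$ mean equality up to a factor independent of $z$. With $X=K-a$,
\[
\overline{z^{\,n}}\propto I(-a+i,-a-i),\qquad
I(Z_+,Z_-)=\int dX\,z^{n_+(X)}\det(X-Z_+)^{-m}\det(X-Z_-)^{-m}.
\]
The integral is holomorphic in the diagonal matrices $Z_\pm$ for $\pm\,{\rm Im}\,Z_\pm>0$. Rescaling the $j$th row and column of $X$ shows that $(\det Z_+)^mI$ is unchanged when $(Z_+)_{jj}$ and $(Z_-)_{jj}$ are multiplied by the same positive number. By holomorphy it depends only on the ratios $(Z_-)_{jj}/(Z_+)_{jj}=e^{i\phi_j}$. Suppose for now that $|a_j|<1$ for all $j$. Then $w_j=ie^{i\phi_j}$ lies in the lower half-plane, and with $W=\diag w_j$,
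\begin{equation}\label{rot}
\overline{z^{\,n}}\propto\int dX\,z^{n_+(X)}\det(X-i)^{-m}\det(X-W)^{-m}.
\end{equation}

Next we border $X$ by one row and column. Define
\[
M=\begin{pmatrix}X&\xi\\ \xi^T&t+\xi^TX^{-1}\xi\end{pmatrix},\qquad
\omega(M)=z^{n_+(M)}\det(M-i)^{-m-1/2}\det(M+i0)^{-1/2},
\]
with principal powers taken eigenvalue by eigenvalue. We have $\det M=t\det X$ and $n_+(M)=n_+(X)+\mathbf 1_{t>0}$. Also
\[
\det(M-i)=\det(X-i)\,(t-i+\xi^T\mu\,\xi),\qquad \mu=X^{-1}-(X-i)^{-1},\qquad {\rm Im}\,\mu=-(1+X^2)^{-1}.
\]
Since $m+\frac12=\frac N2+1$, and $\mu=-iX^{-1}(X-i)^{-1}$,
\[
\int d\xi\,(t-i+\xi^T\mu\,\xi)^{-m-1/2}=\frac{C\,(\det\mu)^{-1/2}}{t-i}
=\frac{Ce^{i\pi N/4}}{t-i}\det(X+i0)^{1/2}\det(X-i)^{1/2}.
\]
The integral of $(t+i0)^{-1/2}(t-i)^{-1}$ equals $\pi e^{i\pi/4}$ over each half-line. Thus
\begin{equation}\label{lift}
\int d\xi\,dt\;\omega(M)\propto(1+z)\,z^{n_+(X)}\det(X-i)^{-m}.
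\end{equation}
Integrating over $t$ first gives $\int d\xi\,dt\,|\omega|\le C|\det X|^{-1/2}|\det(X-i)|^{1/2-m}$. This bound is integrable against $|\det(X-W)|^{-m}$. We may therefore insert Eq.~(\ref{lift}) into Eq.~(\ref{rot}) and integrate over all of $M$.

The weight $\omega$ depends only on the eigenvalues $t_k$ of $M$. To average the other factor over the eigenvectors, write it as an integral over real $N\times(N+1)$ matrices:
\[
\det(X-W)^{-m}\propto\int d\Xi\;e^{\,i\tr\Xi^T(X-W)\Xi}.
\]
Here $\tr\Xi^TX\Xi=\tr M(\Xi\Xi^T\oplus0)$, and $\Xi\Xi^T\oplus0$ is orthogonally conjugate to $\Xi^T\Xi$. Under the average we may replace the former by the latter. The rows of $\Xi$ then decouple and give $\prod_j\det(M-w_j)^{-1/2}$. Hence
\[
(1+z)\,\overline{z^{\,n}}\propto\int_{t_1<\dots<t_{N+1}}\!\!\Delta(t)\prod_k
\frac{z^{\mathbf 1_{t_k>0}}\;dt_k}{(t_k-i)^{m+1/2}\,(t_k+i0)^{1/2}\prod_j(t_k-w_j)^{1/2}} .
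\]

Finally put $u=(i+t)/(i-t)$. This maps the real axis to the unit circle, $t>0$ to its lower half, and $w_j$ to $ia_j$. Collecting the powers of $u+1$ gives
\begin{equation}\label{dual}
(1+z)\,\overline{z^{\,n}}\propto\int_{u_1<\dots<u_{N+1}}\!\!\Delta(u)\prod_kz^{\mathbf 1_{u_k\in\gamma}}\frac{du_k}{y(u_k)} .
\end{equation}
At finite $N$ we define $G$ as the product in Eq.~(\ref{G}) over all $N$ phases, without the exponential, and write $R=y^2$. The points are ordered along the counterclockwise circle $\cC$ from $-1$ to $-1$, and for now $\gamma$ is its lower half. The function $y$ is analytic outside $\cC$, with a cut along $u\le-1$. It changes sign across the cut, because $R$ has odd degree $N+2$.

\medskip
{\bf The Pfaffian series.}
For polynomials $p,\tilde p$ of degree at most $N$ and a path $\beta$, define
\[
\ell_\beta(p)=\int_\beta\frac{p\,du}{y},\qquad
B_\beta(p,\tilde p)=\int_{u<v\ {\rm on}\ \beta}\frac{p(u)\tilde p(v)-\tilde p(u)p(v)}{y(u)\,y(v)}\,du\,dv .
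\]
De Bruijn's formula \cite{deBruijn} states that the ordered integral of $\det[u_i^k/y(u_i)]$ along $\beta$ is the Pfaffian of $B_\beta$ in the basis of the monomials $u^k$ involved. For an odd number of points, $B_\beta$ is bordered by $\ell_\beta$. Splitting $\cC$ into its two halves, we find that the right side of Eq.~(\ref{dual}) is
\begin{equation}\label{PfB}
\Pf(B_\cC+B'),\qquad B'=(z^2-1)B_\gamma+(z-1)\,\ell_\gamma\wedge\ell_\cC ,
\end{equation}
where $(\ell\wedge\ell')(p,\tilde p)=\ell(p)\ell'(\tilde p)-\ell(\tilde p)\ell'(p)$.

The form $B_\cC$ can be inverted explicitly. If $R=\sum_kR_ku^k$, differentiation in Eq.~(\ref{kernel}) gives
\begin{equation}\label{D}
\cK(u,v)=\frac{D(u,v)}{8\pi i\,y(u)y(v)},\qquad
D=\frac{R'(u)+R'(v)}{u-v}-2\,\frac{R(u)-R(v)}{(u-v)^2}=\sum_{k,l\ge0}(k-l)R_{k+l+2}\,u^kv^l .
\end{equation}
This is Weierstrass's identity for hyperelliptic integrals \cite{Baker}. The polynomial $D$ has degree at most $N$ in each variable.

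Let $f_p$ be the primitive of $p/y$ whose expansion at infinity has only half-integer powers. It takes opposite values at the two ends of $\cC$. Hence $B_\cC(p,\tilde p)=2\oint f_p\,\tilde p\,dv/y$. This integrand is single-valued, so the integral can be taken over a large circle. In particular,
\[
B_\cC\big(p,D(u,\cdot)\big)=4y(u)\oint f_p(v)\,[q(u,v)-q(v,u)]\,dv=4\oint\frac{p(v)\,dv}{v-u}=8\pi i\,p(u).
\]
Here the term with $q(u,v)$ vanishes because it is $O(v^{-2})$, and the other term was integrated by parts. Thus the coefficient matrix $d$ of $D/8\pi i$ is $(B_\cC^{-1})^T$.

We now use the minor summation formulas \cite{IW},
\[
\frac{\Pf(B_\cC+B')}{\Pf B_\cC}=\sum_{I}\Pf B'_I\,\Pf d_I,\qquad
\sum_{|I|=2r}\det A_I\,\Pf d_I=\Pf(A\,d\,A^T).
\]
The sums run over index sets of even size, and $A_I$ consists of the columns $I$ of a matrix $A$ with $2r$ rows.

The second term of $B'$ has rank two, so it enters $\Pf B'_I$ at most linearly. By de Bruijn's formula, $\Pf B_I'$ with $|I|=2r$ is then a sum of two ordered integrals of $\det A_I$ along $\gamma$. The first has coefficient $(z^2-1)^r$ and $2r$ rows $v_i^k/y(v_i)$. The second has coefficient $(z-1)(z^2-1)^{r-1}$, with $2r-1$ such rows and a last row $\ell_\cC(u^k)$. Summing over $I$ gives $T_{2r}$ and $T_{2r-1}$, with border $\int_\cC\cK(v,u)\,du$.

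To identify the border, move $\cC$ outside $v$, keeping its ends fixed. The term $q(u,v)$ integrates to zero, since $y(-1)=0$. The term $q(v,u)$ decays at large $u$, so its integral collapses onto the two sides of the cut and gives $h(v)$.

Normalizing at $z=1$ proves Eq.~(\ref{gen}) at finite $N$ for $|a_j|<1$. We may now deform $\gamma$. Both sides are real-analytic in the $a_j$ as long as all $ia_j$ stay above $\gamma$, so the identity holds throughout that range.

Since $(1+z)z^n=z^{2\lceil n/2\rceil}+z\cdot z^{2\lfloor n/2\rfloor}$, comparing coefficients in Eq.~(\ref{gen}) gives
\begin{equation}\label{mom}
2T_{2r+1}=\overline{\binom{\lfloor n/2\rfloor}{r}},\qquad
2(T_{2r}-T_{2r+1})=\overline{\binom{\lceil n/2\rceil}{r}} .
\end{equation}
So all $T_k\ge0$, $T_1=\frac12$ and $T_2=\frac12\overline n$. The alternating bounds are the Bonferroni inequalities for the event $\lceil n/2\rceil=0$.

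\medskip
{\bf The limit and the Poisson average.}
For any $u_0<-1$, Eqs.~(\ref{kernel}) and (\ref{D}) give
\begin{equation}\label{split}
2\pi i\,y(v)h(v)=\frac12\int_{-1}^{u_0}\frac{D(v,u)}{y(u)}\,du+\frac{y(u_0)}{u_0-v}
+\int_{u_0}^{-\infty}\Big[\frac{R'(v)}{2(v-u)}-\frac{R(v)}{(v-u)^2}\Big]\frac{du}{y(u)} .
\end{equation}
On the ray $|G|\ge1$, so these integrals converge absolutely. As $N\to\infty$ and then $L\to\infty$, the finite product tends locally uniformly to the function (\ref{G}). Each $T_k$ therefore converges, by dominated convergence.

To control the series, let $J$ be the least number of regular phases that must be removed for the others to sum to at most $1$. Then $n\le J+n'$, where $n'$ is the count after the removal. For large $N$ the remaining phases are all below $2$, and their sum, including the chaotic ones, is below $2+2\pi s$. For them we can take $\gamma=[-1,1]$, where $D$ and $1/G$ are bounded by constants depending only on $s$. Hadamard's inequality gives $T_{2r}\le C^r(2r)^{r/2}/(2r)!$. By Eq.~(\ref{mom}),
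\[
\overline{z^{\,n}}\le C(z,s)\,z^J\qquad(z\ge1).
\]
Together with the convergence of the moments (\ref{mom}), this shows that the law of $n$ converges and that Eq.~(\ref{gen}) holds in the limit.

For Poisson levels, $J>k$ requires either more than $k$ levels in $|\varepsilon|\le k^{2/3}$, or a total phase above $1$ from the levels outside. Since $\phi_j\le C/\varepsilon_j^2$, Chernoff's bound gives probabilities at most $e^{-\frac13k\ln k+O(k)}$ and $e^{-k^{4/3}/C}$ for large $k$. So $\langle z^J\rangle<\infty$ for every $z$. As the $T_k$ are nonnegative, the averaged series converges absolutely. The answer does not depend on the position of the interval, and $\langle n\rangle=s$ because $\int\phi\,d\varepsilon=2\pi s$. This proves Eq.~(\ref{main}).

Apart from integrable factors $|v^2-1|^{-1/2}$, the entries of the Pfaffians are bounded by $C\prod_j(1+C\phi_j)$, which has finite moments. The average can therefore be taken under the integrals. Equation (\ref{avg}) is the identity $\langle\prod_jf(\varepsilon_j,\Gamma_j)\rangle=\exp[\rho\int d\varepsilon\,\langle f-1\rangle_\Gamma]$ for a Poisson process, applied to Eqs.~(\ref{phi}) and (\ref{G}).

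The Berry--Robnik model results from replacing $\phi_j$ by $2\pi$ if $|\varepsilon_j|<s/2$, and by $0$ otherwise. For one level, the absolute change in phase integrates over $\varepsilon$ to
\[
8\int_0^s\arctan\frac{\Gamma}{2x}\,dx\le2\Gamma\big[\,2+\ln(1+4s^2/\Gamma^2)\big].
\]
With Eq.~(\ref{lip}), this proves Eq.~(\ref{BRbound}).

\medskip
{\bf Small phases.}
Put $\Psi=\overline{\max(n-1,0)}$, so that $\langle\Psi\rangle=E(s)-1+s$. The Bonferroni inequalities give $2T_3\le\Psi\le2T_3+2T_4$. Let $\tau_j=\tan(\phi_j/2)\ge0$, and suppose that $\sigma=\sum_j\tau_j$ is small. We prove two estimates, with constants independent of $N$:

(a) $\Psi=c(\tau)+O(\sigma^4)$, where $c=O(\sigma^3)$ is homogeneous of degree three.

(b) If one more phase $\phi_0$ is present, with $\sigma\le\phi_0\le\phi_*<2\pi$, then $\Psi\le C(\phi_*)\,(\sigma\phi_0)^{3/2}$.

Fix a path $\gamma$ below $i\cot(\phi_*/2)$ and below the origin. The $T_k$ are unchanged if $R$ is multiplied by a constant or all variables are rescaled. In the variable $x=\sigma u$ we may take
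\[
R=(x^2-\sigma^2)\,\hat G(x),\qquad \hat G=\prod_j(1+ix\tau_j/\sigma).
\]
In case (b) there is an extra factor $x-i\sigma a_0$, with $\sigma a_0$ bounded. We have $|\hat G|\le e^{|x|}$ everywhere, $|\hat G|\ge1$ for real $x$, and $\hat G=1+O(\sigma)$ on the path $\sigma\gamma$. The ray now starts at $-\sigma$, and we use Eq.~(\ref{split}) with the splitting point $x=-1$.

The integrand of $T_3$ is a function of $x_1,x_2,x_3$, antisymmetric and analytic for $|x_i|<\frac12$, divided by $\prod_iy(x_i)$. This numerator therefore equals $\Delta(x_1,x_2,x_3)\,\Theta$ with $\Theta$ analytic. The last two terms of Eq.~(\ref{split}) contribute to $\Theta$ a function that is bounded, together with its derivatives in the $x_i$ and $\sigma^2$.

The first term contributes an integral over $-1<x<-\sigma$ of the $4\times4$ Pfaffian of $D$ at $(x_1,x_2,x_3,x)$, divided by $y(x)$. This Pfaffian is antisymmetric in all four variables. It is thus $\Delta(x_1,x_2,x_3)\prod_i(x-x_i)$ times a function with the same bounds. On the path $x_i=O(\sigma)$, so $\prod_i(x-x_i)=O(|x|^3)$. In both cases $|y(x)|^2\ge|x|(x^2-\sigma^2)$ on this range. Hence $\Theta=O(1)$. In case (a), $\Theta$ differs by $O(\sigma)$ from its value at $\sigma=x_i=0$ with $\hat G$ fixed, and that value depends only on the ratios $\tau_j/\sigma$.

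Now return to the variables $v_i=x_i/\sigma$. The factor $\Delta$ supplies $\sigma^3$. Each $dx/y$ equals $(1+O(\sigma))\,dv/\sqrt{v^2-1}$ in case (a), and is $O(\sqrt{\phi_0/\sigma})$ times this in case (b). This gives both estimates for $2T_3$. The numerator of $T_4$ is divisible by $\Delta(x_1,\dots,x_4)=O(\sigma^6)$. So $T_4$ is $O(\sigma^6)$ in case (a) and $O(\sigma^4\phi_0^2)$ in case (b), and the estimates follow.

They imply that, for arbitrary phases not exceeding $\phi_*$,
\begin{equation}\label{e2}
\Psi\le C(\phi_*)\,e_2^{3/2},\qquad e_2=\sum_{i<j}\phi_i\phi_j .
\end{equation}
Indeed, let $\phi_0$ be the largest phase and $\Phi$ the sum of the others, so that $e_2\ge\Phi(\phi_0+\Phi)/2$. If $\Phi$ exceeds a fixed small number, use $\Psi\le\Phi/2\pi$, which follows from Eq.~(\ref{lip}). Otherwise use (b) when $\phi_0\ge\sigma$, and apply (a) to all the phases when $\phi_0<\sigma$.

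\medskip
{\bf The slope.}
The function $c(\tau)$ can be found at fixed $N$, by letting $\sigma\to0$ with fixed ratios $\tau_j/\sigma$. With $\tau=\diag\tau_j$, the count $n$ is the number of eigenvalues of $\tau^{1/2}K\tau^{1/2}$ above $1$. For $n\ge2$, the Lorentzian matrix $K^{-1}$ must have two eigenvalues of order $\sigma$. Their joint density is asymptotically proportional to their distance. By dominated convergence the other eigenvalues of $K$ drop out, and $n\ge3$ has probability $O(\sigma^6)$.

To leading order, then, $K=OY^{-1}O^T$. Here $O$ is a uniformly distributed orthonormal $N\times2$ frame, and $Y$ is a symmetric $2\times2$ matrix with flat density. We have $n=2$ precisely when $0<Y<O^T\tau O$. This set has volume $\frac\pi6\det(O^T\tau O)^{3/2}$. A Gaussian $N\times2$ matrix is $O$ times an independent $2\times2$ factor, so
\[
c(\tau)=c_N\,\Big\langle\det\Big(\sum_j\tau_jg_jg_j^T\Big)^{3/2}\Big\rangle_g .
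\]

To fix $c_N$, keep only two nonzero phases. The $2\times2$ Lorentzian density is $\pi^{-2}\det(1+K^2)^{-3/2}$. Hence the probability that $0<K^{-1}<\tau$ is asymptotically $(\tau_1\tau_2)^{3/2}/6\pi$. Since $\langle|\det(g_1,g_2)|^3\rangle=6$, we get $c_N=1/36\pi$ for every $N$.

For $s\to0$, Eq.~(\ref{phi}) gives $\tau_j=st_j[1+O(s^2)]$ with $t_j=2\Gamma_j/(4\varepsilon_j^2+\Gamma_j^2)$. By the law of large numbers, the chaotic phases contribute $\pi(1-\rho)s\,\mathbf 1$ to $\sum_j\tau_jg_jg_j^T$. Estimate (a) also holds when $\sigma$ is not small, because $\Psi\le\overline n\le\sigma/\pi$. As $\langle\sigma^4\rangle=O(s^4)$, averaging it proves Eq.~(\ref{slope}). The statement for $\int_0^sP=1+E'(s)$ follows from the convexity of $E$.

For Eq.~(\ref{lower}), expand
\[
\det Q=\pi^2(1-\rho)^2+\pi(1-\rho)\sum_jt_j|g_j|^2+\sum_{i<j}t_it_j\det(g_i,g_j)^2 .
\]
The $3/2$ power of a sum of nonnegative terms is at least the sum of their $3/2$ powers. Now use $\int t^{3/2}d\varepsilon=\sqrt{8/\Gamma}$ and $\langle|g|^3\rangle=3\sqrt{\pi/2}$.

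\medskip
{\bf The chaos-assisted limit.}
Measure energies in units of $\kappa$. The phases (\ref{phi}) then do not depend on $\kappa$, are bounded by some $\phi_*<2\pi$, and are $O(\varepsilon^{-2})$. The regular levels have density $\kappa\rho$, and the chaotic phases sum to $O(\kappa)$.

Call a regular level near if $|\varepsilon|\le\Lambda$. Let $\Phi$ be the sum of all the other phases, including the chaotic ones, and let $\tilde e_2$ be their pair sum as in Eq.~(\ref{e2}). With $\delta=\Lambda^{-3}+\kappa$, the moments of the Poisson process give
\[
\langle\Phi\rangle\le C\kappa,\qquad \langle\Phi^2\rangle\le C\kappa\delta,\qquad
\langle\tilde e_2^{\,3/2}\rangle\le\langle\tilde e_2\Phi\rangle\le C\kappa^2\delta .
\]
The Cauchy--Schwarz inequality then gives $\langle\Phi^{3/2}\rangle\le C\kappa\sqrt\delta$. We split $\langle\Psi\rangle$ by the number of near levels.

With no near level, Eq.~(\ref{e2}) bounds the contribution by $C\kappa^2\delta$. With one, of phase $\phi$, we have $e_2=\phi\Phi+\tilde e_2$. Since $\phi^{3/2}$ is integrable over $\varepsilon$, the contribution is at most $C\kappa^2\sqrt\delta$. With two, deleting the other phases changes $\Psi$ by at most $\Phi/2\pi$, which costs $O(\kappa^3\Lambda^2)$. Three or more contribute $O(\kappa^3\Lambda^3)$. Letting $\kappa\to0$ and then $\Lambda\to\infty$,
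\begin{equation}\label{pair}
\frac{E(\kappa x)-1+\kappa x}{\kappa^2}\to\frac{\rho^2}{2}\Big\langle\int d\varepsilon_1\,d\varepsilon_2\;\Pr(n=2\,|\,\phi_1,\phi_2)\Big\rangle .
\end{equation}

For two phases, reverse the reduction that led to Eq.~(\ref{index}), with $b_j=-\hat\Gamma_j/[2(e-\varepsilon_j)]$, and use that $-K^{-1}$ is Lorentzian. This shows that $n$ counts the eigenvalues, in an interval of length $x$, of
\[
\diag(\varepsilon_1,\varepsilon_2)+\tfrac12\hat\Gamma^{1/2}K\hat\Gamma^{1/2},\qquad \hat\Gamma=\diag(\hat\Gamma_1,\hat\Gamma_2),
\]
with $K$ a $2\times2$ Lorentzian matrix. Lorentzian effective couplings are familiar from tunneling splittings \cite{LU,ZDB}, and the law of $K_{12}$ is studied in Ref.~\cite{FN}.

The integration over $\varepsilon_1,\varepsilon_2$ absorbs the diagonal of $K$. The two eigenvalues are a distance $r=(\eta^2+\hat\Gamma_1\hat\Gamma_2K_{12}^2)^{1/2}$ apart, where $\eta$ is the difference of the diagonal entries. Integrating over their mean position gives $\max(x-r,0)$. Changing variables from $\eta$ to $r$, the right side of Eq.~(\ref{pair}) becomes
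\[
\rho^2\int_0^x(x-r)\,\Big\langle F\Big(\frac r{\sqrt{\hat\Gamma_1\hat\Gamma_2}}\Big)\Big\rangle dr,\qquad
F(x)=\overline{\left(\frac{x\,\mathbf 1_{|K_{12}|<x}}{\sqrt{x^2-K_{12}^2}}\right)} .
\]
The functions in Eq.~(\ref{pair}) are convex in $x$, so their first derivatives converge as well. This is the convergence claimed in Eq.~(\ref{CAT}).

It remains to evaluate $F$. The determinant $\det(1+K^2)=(1-\det K)^2+(\tr K)^2$ is quadratic in $K_{22}$. Integrating over $K_{22}$ gives the joint density $2\pi^{-2}\sqrt\chi\,(\chi+K_{12}^2)^{-2}$ of $K_{11}$ and $K_{12}$, where $\chi=1+K_{11}^2$. Also
\[
\int_{-x}^x\frac{x\,dk}{\sqrt{x^2-k^2}\,(\chi+k^2)^2}=\frac{\pi x}{2}\,\frac{2\chi+x^2}{[\chi(\chi+x^2)]^{3/2}} .
\]
Therefore
\[
F(x)=\frac x\pi\int_{-\infty}^\infty dK_{11}\Big[\frac1{(\chi+x^2)^{3/2}}+\frac1{\chi\sqrt{\chi+x^2}}\Big]
=\frac2\pi\Big(\frac{x}{1+x^2}+\arctan x\Big).
\]

\begin{thebibliography}{99}
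\bibitem{BR} M.~V.~Berry and M.~Robnik, J.~Phys.~A {\bf 17}, 2413 (1984).
\bibitem{PN} V.~A.~Podolskiy and E.~E.~Narimanov, ``Universal level-spacing distribution in quantum systems'', arXiv:nlin/0310034 (2003); see also Phys.~Lett.~A {\bf 362}, 412 (2007).
\bibitem{Vidmar} G.~Vidmar, H.-J.~St\"ockmann, M.~Robnik, U.~Kuhl, R.~H\"ohmann, and S.~Grossmann, J.~Phys.~A {\bf 40}, 13883 (2007).
\bibitem{Batistic} B.~Batisti\'c and M.~Robnik, J.~Phys.~A {\bf 43}, 215101 (2010).
\bibitem{Backer} A.~B\"acker, R.~Ketzmerick, S.~L\"ock, and N.~Mertig, ``Fractional-power-law level statistics due to dynamical tunneling'', Phys.~Rev.~Lett.~{\bf 106}, 024101 (2011).
\bibitem{Rudolf} T.~Rudolf, N.~Mertig, S.~L\"ock, and A.~B\"acker, ``Consequences of flooding on spectral statistics'', Phys.~Rev.~E {\bf 85}, 036213 (2012).
\bibitem{Craps} B.~Craps, M.~De Clerck, O.~Evnin, and M.~Pavlov, ``Random matrix theory of integrability-to-chaos transition'', arXiv:2604.03669 (2026).
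\bibitem{BTU} O.~Bohigas, S.~Tomsovic, and D.~Ullmo, Phys.~Rep.~{\bf 223}, 43 (1993).
\bibitem{Brouwer} P.~W.~Brouwer, ``Generalized circular ensemble of scattering matrices for a chaotic cavity with non-ideal leads'', Phys.~Rev.~B {\bf 51}, 16878 (1995).
\bibitem{AM} I.~L.~Aleiner and K.~A.~Matveev, ``Shifts of random energy levels by a local perturbation'', Phys.~Rev.~Lett.~{\bf 80}, 814 (1998).
\bibitem{MSS} F.~M.~Marchetti, I.~E.~Smolyarenko, and B.~D.~Simons, ``Universality of parametric spectral correlations: local versus extended perturbing potentials'', arXiv:cond-mat/0304691 (2003).
\bibitem{SS} I.~E.~Smolyarenko and B.~D.~Simons, ``Parametric spectral statistics in unitary random matrix ensembles'', arXiv:cond-mat/0303475 (2003).
\bibitem{Kaneko} J.~Kaneko, SIAM J.~Math.~Anal.~{\bf 24}, 1086 (1993).
\bibitem{deBruijn} N.~G.~de Bruijn, J.~Indian Math.~Soc.~{\bf 19}, 133 (1955).
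\bibitem{Baker} H.~F.~Baker, {\it Abel's Theorem and the Allied Theory}, Cambridge University Press (1897).
\bibitem{IW} M.~Ishikawa and M.~Wakayama, Linear Multilinear Algebra {\bf 39}, 285 (1995); J.~R.~Stembridge, Adv.~Math.~{\bf 83}, 96 (1990).
\bibitem{LU} F.~Leyvraz and D.~Ullmo, ``The level splitting distribution in chaos-assisted tunneling'', J.~Phys.~A {\bf 29}, 2529 (1996).
\bibitem{ZDB} J.~Zakrzewski, D.~Delande, and A.~Buchleitner, ``Ionization via chaos assisted tunneling'', Phys.~Rev.~E {\bf 57}, 1458 (1998).
\bibitem{FN} Y.~V.~Fyodorov and A.~Nock, ``On random matrix averages involving half-integer powers of GOE characteristic polynomials'', J.~Stat.~Phys.~{\bf 159}, 731 (2015).
\end{thebibliography}
\end{document}
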